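# ON ABSTRACT REAL ANALYTIC BANACH MANIFOLDS

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Let $X$ be a separable real Banach space with the UMD property (for instance $\ell_2$, or $L_p$ with $1<p<\infty$), $M$ a separable real analytic manifold modelled on $X$, and $E\to M$ a real analytic Banach vector bundle. We assume no embedding of $M$, and no basis or approximation property of $X$. We prove that $H^q(M,\mathcal A^E)=0$ for $q\ge1$, that the Oka principle holds for isomorphisms of such bundles, and that $M$ embeds in a Banach space as a closed real analytic neighborhood retract. In particular, every separable real analytic Hilbert manifold is a closed real analytic submanifold of $\ell_2$. This answers a question of Patyi and Simon.

## 1. INTRODUCTION.

The definition of a real analytic manifold provides analytic functions only locally, and there are no analytic partitions of unity with which to patch them. In finite dimensions Cartan [C] developed the global theory for submanifolds of Euclidean space. Morrey [M] and Grauert [G] showed that abstract manifolds can be embedded there.

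In infinite dimensions the counterpart of Cartan's work is known. Building on the complex theory of Lempert and Patyi [L1, L2, LP], Simon [S] proved cohomology vanishing over open subsets of a real Banach space with an unconditional basis. Patyi and Simon [PS, Theorem 1.1] extended this to closed split submanifolds of such sets, and added neighborhood retractions and an Oka principle. Patyi [P2, P3] later carried the underlying complex theory over to separable spaces with the bounded approximation property. Recently Wang [W] proved fine $C^1$ analytic approximation theorems on open subsets of Hilbert and other spaces.

All these results take place inside a given Banach space. Whether an abstract separable real analytic Hilbert manifold can be embedded in Hilbert space is left open in [PS, §5], and we know of no later solution. The following theorem dispenses with both the embedding and the basis.

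**Theorem 1.1.** *Let $X\ne0$ be a separable real UMD space, $M$ a separable real analytic Banach manifold modelled on $X$, $E\to M$ a real analytic Banach vector bundle whose fiber is any Banach space $Z$, and $\mathcal A^E$ its sheaf of real analytic sections.*

(a) *Whenever $M$ is realized as a closed split real analytic submanifold of an open set $\Omega$ in any Banach space, there are an open $\omega$ with $M\subset\omega\subset\Omega$ and a real analytic retraction $\omega\to M$.*

(b) *$H^q(M,\mathcal A^E)=0$ for all $q\ge1$.*

(c) *A real analytic Banach vector bundle $E_0\to M$ that is topologically isomorphic to $E$ is real analytically isomorphic to $E$.*

(d) *$E$ is real analytically trivial if $Z\cong\ell_2$ or if $M$ is contractible.*

(e) *For $1\le p<\infty$ the bundles $E\oplus(M\times\ell_p(Z))$ and $M\times\ell_p(Z)$ are real analytically isomorphic.*

(f) *$M$ is bi-real analytic to a closed split real analytic submanifold of a separable Banach space $Y$. If $X$ is $\ell_p$ or $L_p[0,1]$, $1<p<\infty$, one can take $Y=X$. If $X$ has an unconditional basis, one can take $Y$ to have one.*

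Parts (a)–(e) contain the five conclusions of [PS, Theorem 1.1], and (f) is the Morrey–Grauert theorem in this setting. Part (b) appears to be new even for $M=X$, since some UMD spaces fail the approximation property [Sz]. The spaces $c_0$ and $\ell_1$ are not UMD, and for manifolds modelled on them we add nothing to [PS]. Some hypothesis on $X$ is necessary, as §7 shows.

The proof uses no Stein neighborhoods. We keep one holomorphic map in each chart and average these maps with cutoff functions that are accurate up to $e^{-k}$. In each chart we then approximate the average within $e^{-k}$ by a holomorphic map of size $e^{Ck}$, and repeat with $k$ growing geometrically. Since $C$ depends on the chart, different charts are updated at different frequencies. The UMD property keeps $C$ fixed while the cutoffs involve more and more variables.

Several ingredients are borrowed. Cutoffs depending on a large parameter go back to Ehrenpreis, Gaussian smoothing in Banach spaces to Kurzweil [Kz], and the deduction of analyticity from exponentially good approximation to Bernstein. The exhaustion and the tensor powers in §5 are modelled on [L2, Z, P2]. Deforming a cocycle and integrating a differential equation, as in our proof of (c), is in the spirit of [P1].

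## 2. BACKGROUND.

This section fixes notation and records the analytic facts we use.

Manifolds are paracompact and Hausdorff, so separable ones are second countable and metrizable. A submanifold is *split* if in suitable charts it is a complemented linear subspace. Bundle maps, including topological ones, are continuous in the operator norm.

The complexification $X'=X+iX$ of a real Banach space carries the norm $\sup_\theta\|x\cos\theta-y\sin\theta\|$, so that
$$\max(\|x\|,\|y\|)\le\|x+iy\|\le\|x\|+\|y\|.$$
We write $B(x,r)\subset X$ and $B'(x,r)\subset X'$ for open balls, and put $\mathbb B=B'(0,2)$. A map is real analytic if it is locally the restriction of a holomorphic map between the complexifications.

By theorems of Burkholder and Bourgain, $X$ is a *UMD space* exactly when the periodic Hilbert transform has finite norm $\hbar(X)$ on $L_2(\mathbb T,X)$; see [HNVW]. The class contains $L_p$, $1<p<\infty$, and is stable under closed subspaces and finite products. Lifting step functions shows that $\hbar(Q)\le\hbar(X)$ for each quotient $Q$ of $X$.

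**Theorem 2.1.** (a) (Osękowski–Yaroslavtsev [OY, §3], after the substitution $z\mapsto iz$.) *If $Q$ is a separable UMD space, there is a plurisubharmonic $w$ on $Q'$ with $w(0)\ge0$ and $w(x+iy)\le\hbar(Q)^2\|y\|^2-\|x\|^2$.*

(b) (Hörmander–Bombieri; see [H, §4.4].) *If $w\not\equiv-\infty$ is plurisubharmonic on $\mathbb C^N$, there is an entire $g\not\equiv0$ with $\int|g|^2e^{-w}(1+|z|^2)^{-3N}<\infty$.*

**Proposition 2.2.** *Let $f$ be a Banach space valued holomorphic map on $B'(\xi,\delta)$, where $\xi\in B(0,1)$ and $0<\delta\le1$.*

(a) *If $\|f\|\le S$ and $P$ is the Taylor polynomial of $f$ at $\xi$ of degree $d$, then $\|f-P\|\le2^{-d}S$ on $B'(\xi,\delta/2)$, and $\|P\|\le2(3/\delta)^dS$ on $\mathbb B$.*

(b) *Let $c,C,k>0$. If $\|f\|\le e^{Ck}$, and $\|f\|\le e^{-ck}$ on the real ball $B(\xi,\delta)$, then $\|f\|\le e^{-ck/2}$ on $B'(\xi,\delta')$, where $\delta'>0$ depends only on $\delta,c,C$.*

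*Proof.* Part (a) follows from the Cauchy estimates. For (b), let $0<\epsilon<1$ and $\|x+iy\|<\epsilon\delta/2$. The function $\zeta\mapsto\log\|f(\xi+x+\zeta y/\epsilon)\|$ is subharmonic near the closed unit disc. It is at most $Ck$ there and at most $-ck$ on $[-1,1]$. In the upper half disc, the harmonic measure of the semicircle at $i\epsilon$ tends to $0$ with $\epsilon$. So the value at $i\epsilon$ is at most $-ck/2$ when $\epsilon$ is small in terms of $c$ and $C$. ∎

## 3. PARTITIONS OF UNITY AND ATLASES.

From here through §6, $X$ and $M$ are as in Theorem 1.1. We first construct approximate partitions of unity on $X$. The essential point is that $\beta$ below does not depend on $n$.

**Proposition 3.1.** *There are $\beta>0$, finite sets $K_1\subset K_2\subset\cdots\subset B(0,1)$ with union dense in $B(0,1)$, and entire functions $\chi^n_{s,\xi}$ on $X'$, for $n\ge1$, $s>0$, $\xi\in K_n$, with the following properties.*

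(a) *$\chi^n_{s,\xi}\ge0$ on $X$, and $\sum_\xi\chi^n_{s,\xi}=1$.*

(b) *$\sum_\xi|\chi^n_{s,\xi}|\le ne^{\beta s}$ on $\mathbb B$.*

(c) *If $x\in X$, $r>0$ and $\operatorname{dist}(x,K_n)\le r$, then $\sum_{\|\xi-x\|\ge5r}\chi^n_{s,\xi}(x)\le ne^{-sr^2}$.*

*Proof.* Let $K\subset X$ be a finite set with at least two points. Choose a norming functional for each nonzero element of $K-K$, and let $T:X\to Q$ be the quotient by their common kernel. Then $N=\dim Q<\infty$, and $T$ is isometric on $K$. In this proof $C$ denotes constants that may depend on $K$, and $\hbar=\hbar(X)$.

Take $w$ on $Q'$ from Theorem 2.1(a), and apply Theorem 2.1(b) to $4w$ to get $g$. On the ball $B'(x+iy,1)$ we have $w\le2\hbar^2\|y\|^2-\|x\|^2/2+C$. The mean value inequality on this ball gives
$$|g(x+iy)|^2\le C(1+\|x\|+\|y\|)^{6N}e^{8\hbar^2\|y\|^2-2\|x\|^2}.$$
Hence a positive multiple $G$ of $g(z)\overline{g(\bar z)}$ is nonnegative on $Q$, has integral $1$ over $Q$, and satisfies
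$$|G(x+iy)|\le Ce^{\gamma\|y\|^2-\|x\|^2},\qquad\gamma=8\hbar^2+1 .$$
(If $X$ is a Hilbert space, the ordinary Gaussian will do and Theorem 2.1 is not needed.)

Partition $Q$ into Borel sets $A_\xi$, $\xi\in K$, so that $T\xi$ is a nearest point of $T(K)$ to each point of $A_\xi$. With $\lambda=\sqrt{2s}$ put
$$\chi_{s,\xi}(z)=\int_{A_\xi}\lambda^NG(\lambda(Tz-t))\,dt .$$
These functions are entire and satisfy (a). They also satisfy $\sum|\chi_{s,\xi}|\le Ce^{8\gamma s}$ on $\mathbb B$.

Let $\eta\in K$, $\|x-\eta\|\le r$ and $\|\xi-x\|\ge5r$. Then $\|T\xi-T\eta\|\ge4r$. Each $t\in A_\xi$ therefore has $\|t-T\eta\|\ge2r$, and so $\|t-Tx\|\ge r$. Thus the sum in (c) is at most
$$C\int_{\|t\|\ge\lambda r}e^{-\|t\|^2}dt\le Ce^{-sr^2}.$$

This proves (a)–(c) for $K$, with $\beta=8\gamma$ and with a constant $C_K$ in place of $n$. For $K=\{0\}$ take $\chi=1$ and $C_K=1$. Finally, choose increasing finite sets that start with $\{0\}$ and have dense union in $B(0,1)$, and repeat each often enough that $C_{K_n}\le n$. ∎

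Let $A\to M$ be a real analytic *affine bundle* with fiber a Banach space $Z$. This means that its transition maps have the form $v\mapsto gv+h$, with $g$ and $h$ real analytic maps into $\mathrm{GL}(Z)$ and $Z$. By a *chart* we now mean a chart $\varphi_j:\Omega_j\to X$ of $M$ together with a trivialization of $A|\Omega_j$. Put $\tau_{lj}=\varphi_l\circ\varphi_j^{-1}$. A section that reads $U$ in chart $l$ reads
$$g_{jl}\cdot(U\circ\tau_{lj})+h_{jl}$$
in chart $j$, where $g_{jl},h_{jl}$ are defined on $\varphi_j(\Omega_j\cap\Omega_l)$.

Call the pair $(j,l)$ *$\delta$-tame at $a$* if $B(\varphi_j(a),\delta)\subset\varphi_j(\Omega_j\cap\Omega_l)$, and $\tau_{lj},g_{jl},h_{jl}$ extend holomorphically from this ball to $B'(\varphi_j(a),\delta)$, with the Lipschitz constant of $\tau_{lj}$ and the norms of $g_{jl},h_{jl}$ at most $1/\delta$ there. This property persists when $\delta$ decreases.

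**Proposition 3.2.** *From any family of charts covering $M$ one can obtain, by restricting, translating and dilating, charts $\varphi_j:\Omega_j\to X$, $j\ge1$, with sets $V_j\subset W_j\subset\Omega_j$ and numbers $0<\delta_j\le\epsilon_j\le1$ as follows.*

(a) *The $V_j$ cover $M$, $\varphi_j(W_j)\subset B(0,1)$, and $N_j=\{j\}\cup\{l:W_l\cap W_j\ne\emptyset\}$ is finite.*

(b) *$B(\varphi_j(a),\epsilon_j)\subset\varphi_j(W_j)$ for $a\in V_j$.*

(c) *At each $a\in W_j\cap W_l$ the pair $(j,l)$ is $\delta_j$-tame, and $\tau_{lj}$ maps $B'(\varphi_j(a),\delta_j)$ into $B'(\varphi_l(a),\epsilon_l/4)$.*

*Proof.* Refine the given family to a locally finite one. Inside its domains choose closed subsets $F_\alpha$ of $M$ whose interiors cover $M$. Each $a\in M$ has a neighborhood that meets only the finitely many $F_\alpha$ containing $a$, and on which all pairs of the corresponding charts are $\delta$-tame for a single $\delta$. Inside this neighborhood choose a ball about $a$ in some chart $\alpha$, small enough to lie in $F_\alpha$. Rescale that chart to make it the unit ball.

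By the Lindelöf property we obtain charts $\phi_i$, $i\ge1$, with balls $\Delta_i(t)=\phi_i^{-1}B(0,t)$, $t\le1$, such that the $\Delta_i(1/2)$ cover $M$. By construction, each pair $(i,i')$ is $\delta_{ii'}$-tame throughout $\Delta_i(1)\cap\Delta_{i'}(1)$ for some $\delta_{ii'}>0$.

Let $t_n=n/(n+1)$ and $T_n=\bigcup_{i\le n}\Delta_i(t_n)$, with $T_n=\emptyset$ for $n\le0$. Enumerate the pairs $j=(n,i)$ with $i\le n$, and set
$$\varphi_j=\phi_i,\qquad V_j=\Delta_i(t_n)\setminus T_{n-1},\qquad W_j=\Delta_i(t_{n+1})\setminus T_{n-2}.$$
The $T_n$ increase to $M$, and $W_j\subset T_{n+1}\setminus T_{n-2}$. This gives (a).

Take $\epsilon_j<t_{n+1}-t_n$ so small that $\epsilon_j<\delta_{ii'}(t_{n-1}-t_{n-2})$ for all $i'\le n-2$. If $a\in V_j$, each point of $B(\phi_i(a),\epsilon_j)$ equals $\phi_i(b)$ for some $b\in\Delta_i(t_{n+1})$. If $b$ were in $\Delta_{i'}(t_{n-2})$ with $i'\le n-2$, tameness at $b$ would put $a$ in $\Delta_{i'}(t_{n-1})\subset T_{n-1}$, which is false. So $b\in W_j$, and (b) holds. Since $N_j$ is finite, (c) holds for $\delta_j$ small enough. ∎

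Fix such an atlas. Define
$$\theta_j(a)=\min\{1,\operatorname{dist}(\varphi_j(a),\varphi_j(V_j))/\epsilon_j\}$$
on $\Omega_j$, and $\theta_j=1$ elsewhere. By (b), $\theta_j=1$ off $W_j$. We have
$$|\theta_l(a)-\theta_l(b)|\le\tfrac14\quad\text{for all }l,\text{ if }a,b\in W_j\text{ and }\|\varphi_j(a)-\varphi_j(b)\|<\delta_j.\tag{3.1}$$
Indeed, either both values are $1$, or (c) applies at one of the two points.

The sets $O_j=\{\theta_j<1/2\}$ are open, and $V_j\subset O_j\subset W_j$. Put
$$L(a)=\{l:a\in O_l\},\qquad J(a)=\{l:a\in W_l\}.$$
These sets are finite and nonempty. By (3.1), $L(b)\subset J(a)$ for all $b$ near $a$.

Our estimates at stage $n$ will hold on the set
$$R_n=\{a\in M:\operatorname{dist}(\varphi_l(a),K_n)\le\delta_l/20\text{ for all }l\in J(a)\},$$
which increases with $n$. Choose $\rho_j>0$ with $2\rho_j<\delta_j\delta_l/20$ for all $l\in N_j$. Then
$$\text{each }S\subset W_j\text{ with }\operatorname{diam}\varphi_j(S)\le2\rho_j\text{ lies in some }R_n.\tag{3.2}$$
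This is because, by tameness, the finitely many sets $\varphi_l(S\cap W_l)\subset B(0,1)$, $l\in N_j$, have diameter less than $\delta_l/20$. In particular, every point has a neighborhood contained in some $R_n$.

## 4. CONSTRUCTION OF REAL ANALYTIC SECTIONS.

Here we show that the affine bundle $A$ has real analytic sections, with estimates.

Let $\mathcal H$ be the space of bounded holomorphic maps $\mathbb B\to Z'$ that send real points into $Z$, with supremum norm $|\cdot|$. For a family $U=(U_l)_{l\ge1}$ in $\mathcal H$, let $U_l[a]\in A_a$ be the point with coordinate $U_l(\varphi_l(a))$ in chart $l$. Put
$$\Gamma(U,a)=\operatorname{conv}\{U_l[a]:l\in L(a)\}\subset A_a .$$
A subscript $j$ on a norm or distance in $A_a$ means that it is computed in chart $j$.

**Proposition 4.1.** *There are constants $C_j\ge1$ with the following property. Given $n\ge1$, $k=2^n$ and a family $U$ in $\mathcal H$, there are a family $U^*$ in $\mathcal H$ and points $v(a)\in\Gamma(U,a)$, $a\in M$, such that*
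$$|U_j^*|\le e^{C_jk},\qquad\|U_j^*[a]-v(a)\|_j\le C_je^{-k}\quad(a\in O_j\cap R_n)$$
*for every $j$ that satisfies $\max_{l\in N_j}|U_l|\le e^k$.*

*Proof.* Let $s_l=3(20/\epsilon_l)^2$. Let $\psi_l$ be the sum of the $\chi^n_{s_lk,\xi}$ over those $\xi\in K_n$ with $\operatorname{dist}(\xi,\varphi_l(V_l))<\epsilon_l/4$. Write $\psi_l[a]=\psi_l(\varphi_l(a))\in[0,1]$. For $a\in R_n$, Proposition 3.1(c) with $r=\epsilon_l/20$ gives
$$1-\psi_l[a]\le e^{-2k}\ \text{ if }a\in V_l,\qquad\psi_l[a]\le e^{-2k}\ \text{ if }a\in W_l\setminus O_l.\tag{4.1}$$

For finite nonempty sets $L$ of indices, define local sections $v_L$ recursively by
$$v_{\{l\}}(a)=U_l[a],\qquad v_L(a)=\psi_l[a]\,U_l[a]+(1-\psi_l[a])\,v_{L\setminus\{l\}}(a),\quad l=\min L .$$
Set $v(a)=v_{L(a)}(a)$. This point lies in $\Gamma(U,a)$.

Now fix $j$ with $|U_l|\le e^k$ for all $l\in N_j$. (For the other $j$ put $U^*_j=0$.) If $a\in W_j$ and $l\in J(a)$, tameness gives $\|U_l[a]\|_j\le2e^k/\delta_j$. We claim that
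$$\|v_L(a)-v(a)\|_j\le4(\#N_j)e^{-k}/\delta_j\quad\text{if }a\in W_j\cap R_n\text{ and }L(a)\subset L\subset J(a).\tag{4.2}$$
To see this, toss independent coins, the $l$th showing heads with probability $\psi_l[a]$. Select the first index in $L$ that shows heads, or $\max L$ if there is none. Then $v_L(a)$ is the expected value of $U_l[a]$ at the selected index. Choose $l_0$ with $a\in V_{l_0}$. The selections from $L$ and from $L(a)$ agree if coin $l_0$ shows heads and all coins in $L\setminus L(a)$ show tails. By (4.1) this fails with probability at most $(\#N_j)e^{-2k}$, which proves (4.2).

For $\xi\in K_n\cap\varphi_j(W_j)$ let
$$L_\xi=\{l:\theta_l(\varphi_j^{-1}(\xi))<3/4\}\subset J(\varphi_j^{-1}(\xi))\subset N_j.$$
By Proposition 3.2(c), the expression of $v_{L_\xi}$ in chart $j$ extends to a holomorphic map $f_\xi$ on $B'(\xi,\delta_j)$. It is built in at most $\#N_j$ steps from the maps $\psi_l\circ\tau_{lj}$ and $g_{jl}\cdot(U_l\circ\tau_{lj})+h_{jl}$. These are bounded by $ne^{\beta s_lk}$ and $2e^k/\delta_j$, respectively. Hence $\|f_\xi\|\le e^{c_jk}$, with $c_j>0$ independent of $n,\xi,U$.

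Choose an integer $\nu_j$ with $2^{\nu_j}\ge e^{c_j+1}$, and let $P_\xi$ be the Taylor polynomial of $f_\xi$ at $\xi$ of degree $\nu_jk$. By Proposition 2.2(a),
$$\|P_\xi-f_\xi\|\le e^{-k}\ \text{ on }B'(\xi,\delta_j/2),\qquad|P_\xi|\le e^{c_j'k},\tag{4.3}$$
where $c'_j\ge1$ depends only on $j$. For the remaining $\xi\in K_n$ put $P_\xi=0$. With $\sigma_j=(c_j'+2)(10/\delta_j)^2$, define
$$U_j^*=\sum_{\xi\in K_n}\chi^n_{\sigma_jk,\xi}\,P_\xi .$$
Then $|U_j^*|\le ne^{(\beta\sigma_j+c_j')k}$, which gives the first estimate.

Let $a\in O_j\cap R_n$ and $x=\varphi_j(a)$. In chart $j$,
$$U_j^*(x)-v(a)=\sum_\xi\chi^n_{\sigma_jk,\xi}(x)\,(P_\xi(x)-v(a)).$$
If $\|\xi-x\|<\delta_j/2$, then $\xi\in\varphi_j(W_j)$ by Proposition 3.2(b), and $L(a)\subset L_\xi\subset J(a)$ by (3.1). By (4.2) and (4.3), these terms contribute at most $(1+4\#N_j/\delta_j)e^{-k}$ in total. By Proposition 3.1(c) with $r=\delta_j/10$, the other terms contribute at most
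$$ne^{-(c_j'+2)k}\bigl(e^{c_j'k}+2e^k/\delta_j\bigr)\le3e^{-k}/\delta_j .$$
This gives the second estimate. ∎

**Theorem 4.2.** *There are constants $D_j$, and for each $a\in M$ an index $i(a)\in L(a)$, a ball $B_a\subset X'$ centered at $\varphi_{i(a)}(a)$, and a constant $\kappa_a$, with the following property. If $n\ge1$, $k=2^n$, and $U$ is a family in $\mathcal H$ with all $|U_j|\le e^k$, then $A$ has a real analytic section $u$ over $M$ such that*

(a) *$\operatorname{dist}_j(u(b),\Gamma(U,b))\le D_je^{-k}$ for all $j$ and all $b\in O_j\cap R_n$;*

(b) *for every $a$, the expression of $u$ in chart $i(a)$ extends holomorphically to $B_a$ and is bounded there by $e^{\kappa_ak}$.*

*In particular, taking $U=0$, every real analytic affine bundle over $M$ has a real analytic section.*

*Proof.* Choose positive integers $\pi_1,\pi_2,\dots$, each dividing the next, with $2^{\pi_j}\ge C_l$ for all $l\in N_j$. Put $U^n=U$. For $m>n$ apply Proposition 4.1, with $m$ in place of $n$, to $U^{m-1}$, and set
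$$U_j^m=(U^{m-1})_j^*\ \text{ if }\pi_j\mid m,\qquad U_j^m=U_j^{m-1}\ \text{ otherwise.}$$
In the first case we say that $j$ is updated at time $m$.

We check by induction on $m$ that the hypothesis of Proposition 4.1 holds at every update. Let $j$ be updated at time $m$, and let $l\in N_j$. If $l$ has not been updated before, then $|U_l^{m-1}|\le e^k\le e^{2^m}$. Otherwise let $m'<m$ be the time of its last update. Both $m$ and $m'$ are divisible by $\min(\pi_j,\pi_l)$, so $2^{m-m'}\ge C_l$. Therefore
$$|U_l^{m-1}|\le\exp(C_l2^{m'})\le\exp(2^m),$$
as required. It follows also that
$$|U_j^m|\le\exp(C_j2^m)\quad\text{for all }j\text{ and all }m\ge n.\tag{4.4}$$

Next we prove pointwise convergence. Put $D_j=\max_{l\in N_j}C_l/\delta_j$ and $\Pi_j=\max_{l\in N_j}\pi_l$. Let $b\in O_j\cap R_m$, write $\Gamma_m=\Gamma(U^m,b)$, and measure distances in chart $j$. If $m>n$, then all $U_l^m[b]$ with $l\in L(b)$ updated at time $m$ lie within $D_je^{-2^m}$ of one and the same point of $\Gamma_{m-1}$. The others have not moved. This has two consequences.

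(i) For $m'\ge m\ge n$, every point of $\Gamma_{m'}$ lies within $D_j\sum_{\mu>m}e^{-2^\mu}\le D_je^{-2^m}$ of $\Gamma_m$.

(ii) If $m>n$ and $\Pi_j\mid m$, then all $l\in L(b)$ are updated at once, so $\operatorname{diam}\Gamma_m\le2D_je^{-2^m}$.

Thus the sets $\Gamma_m$ converge to a single point $u(b)\in A_b$, which does not depend on $j$. Part (a) is (i) with $m=n$. For $m$ as in (ii) we also get
$$\|u(b)-U_j^m[b]\|_j\le3D_je^{-2^m}\qquad(b\in O_j\cap R_m).\tag{4.5}$$

It remains to prove (b), which includes the analyticity of $u$. Given $a$, choose $i=i(a)\in L(a)$, $0<r\le1$ and $m_0$ such that
$$B(\varphi_i(a),r)\subset\varphi_i(O_i\cap R_{m_0}),\qquad6D_i\le\exp(2^{m_0}/2).$$
These choices are independent of $n$ and $U$. Let $m$ run through the multiples of $\Pi=\Pi_i$ that exceed $\max(n,m_0)$. By (4.5), the difference $U_i^{m+\Pi}-U_i^m$ is at most $\exp(-2^m/2)$ on $B(\varphi_i(a),r)$. By (4.4), it is at most $\exp((C_i2^\Pi+1)2^m)$ on $\mathbb B$.

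Proposition 2.2(b) now gives a complex ball $B_a$, independent of $m,n,U$, on which this difference is at most $\exp(-2^m/4)$. So these $U_i^m$ converge uniformly on $B_a$ to a holomorphic extension of $u$. The first $m$ is at most $n+m_0+\Pi$, so the limit is bounded by $\exp(C_i2^{m_0+\Pi}k)+2$. ∎

For a product bundle $M\times Z$ with its product trivializations we have $g_{jl}=1$ and $h_{jl}=0$. In that case the atlas, the balls $B_a$ and all the constants can be taken independent of $Z$.

## 5. REAL ANALYTIC DOMINATION.

To obtain a closed embedding we need a substitute for an exhaustion function. This section provides one.

For $d\ge1$ choose a separable Banach space $X_d$, with $X_1=X$, and a $d$-linear map $X^d\to X_d$ with $\|x_1\otimes\cdots\otimes x_d\|=\prod\|x_i\|$. Then $\|z^{\otimes d}\|\le(2\|z\|)^d$ for $z\in X'$. In general we take the projective tensor power. In the special cases of Theorem 1.1(f) we choose as follows.

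For $X=\ell_p$ or $L_p[0,1]$, take $X_d=\ell_p(\mathbb N^d)$ or $L_p([0,1]^d)$. If $X$ has an unconditional basis $(e_\nu)$, we may assume from the outset that it is $1$-unconditional. Then let $X_{d+1}$ consist of the sequences $(y_\nu)$ in $X_d$ for which $\sum\|y_\nu\|e_\nu$ converges, normed by the norm of this sum, and put $(\sum x_\nu e_\nu)\otimes y=(x_\nu y)$. These spaces have $1$-unconditional bases.

Direct sums are $\ell_p$-sums when $X$ is $\ell_p$ or $L_p[0,1]$, and $\ell_2$-sums otherwise. Call a countable direct sum of spaces $X_d$ *admissible*. Admissible spaces have the properties required of $Y$ in Theorem 1.1(f).

**Proposition 5.1.** *For every open covering of $M$ there is a real analytic map $F$ from $M$ to an admissible space such that each set $\{\|F\|\le c\}$ is covered by finitely many members of the covering.*

*Proof.* Use an atlas from Proposition 3.2, for product bundles, that refines the covering. The sets
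$$G_m=\bigcup_{l\le m}\{a\in W_l:\operatorname{dist}(\varphi_l(a),K_m)<\rho_l\}$$
increase to $M$. Each lies in finitely many members of the covering and, by (3.2), in some $R_n$. It suffices to arrange that $\|F\|\ge m$ on $G_{m+1}\setminus G_m$ for all $m$.

Let $r_l=\rho_l/(5e^2)$, and define $\lambda_l$ by $\lambda_lr_l^2=1+\log(2e/\rho_l)$. Consider the entire maps
$$f_{l,m,d}(z)=\Bigl(\chi^m_{\lambda_ld,\xi}(z)\,\bigl(e(z-\xi)/\rho_l\bigr)^{\otimes d}\Bigr)_{\xi\in K_m}.$$
On $\mathbb B$ they are bounded by $me^{\mu_ld}$, where $\mu_l=\beta\lambda_l+\log(6e/\rho_l)$. For $x\in B(0,1)$ we have
$$\|f_{l,m,d}(x)\|\ge e^d/\#K_m\quad\text{if }\operatorname{dist}(x,K_m)\ge\rho_l,\tag{5.1}$$
$$\|f_{l,m,d}(x)\|\le2me^{-d}\quad\text{if }\operatorname{dist}(x,K_m)\le r_l.\tag{5.2}$$
For (5.1), note that one of the weights $\chi^m_{\lambda_ld,\xi}(x)$ is at least $1/\#K_m$. For (5.2), the terms with $\|x-\xi\|<5r_l$ contribute at most $e^{-d}$. By Proposition 3.1(c), the rest contribute at most $me^{-\lambda_ldr_l^2}(2e/\rho_l)^d=me^{-d}$.

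Fix $m$, let $n\ge m$ be large, and put $k=2^n$ and $d_l=\lfloor k/(2\mu_l)\rfloor$. Let $Z_m$ be the direct sum of the target spaces of $f_{l,m,d_l}$, $l\le m$, and of one more copy of $X$. For $l\le m$ let $U_l$ be $f_{l,m,d_l}$, placed in the $l$th summand. For all $l>m$ let $U_l$ be one fixed vector of norm $e^k$ in the last summand. Then all $|U_l|\le e^k$, so Theorem 4.2 yields a real analytic $F_m:M\to Z_m$.

Let $a\in G_{m+1}\setminus G_m$. A convex combination of the $U_l[a]$, $l\in L(a)$, gives weight at least $1/(m+1)$ to one of the $m+1$ summands. By (5.1) its norm is at least
$$\frac1{m+1}\min\Bigl\{e^k,\ \min_{l\le m}e^{d_l}/\#K_m\Bigr\},$$
which tends to infinity with $n$. Moreover $L(a)$ lies in the finite set $N_1\cup\dots\cup N_{m+1}$. By Theorem 4.2(a) we can therefore fix $n=n_m\ge m$ so that $\|F_m\|\ge m$ on $G_{m+1}\setminus G_m$. Write $k_m=2^{n_m}$.

We show that $F=(F_m)$ is a real analytic map into $\bigoplus Z_m$. Fix $a\in M$. Choose a neighborhood $O\subset O_{i(a)}$ of $a$, contained in some $R_n$, such that $L(b)\subset J(a)$ for $b\in O$, and such that $O\subset\Omega_l$ and $\operatorname{diam}\varphi_l(O)\le r_l/2$ for $l\in J(a)$. For large $m$, all $l\in J(a)$ satisfy $l\le m$ and $\operatorname{dist}(\varphi_l(b),K_m)\le r_l$ for $b\in O$.

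By (5.2) and Theorem 4.2(a), there is a $c>0$ such that $\|F_m\|\le e^{-ck_m}$ on $O$ for all large $m$. By Theorem 4.2(b) and Proposition 2.2(b), these $F_m$ are bounded by $e^{-ck_m/2}$ on a complex ball about $\varphi_{i(a)}(a)$ that does not depend on $m$. Their sum converges uniformly there, so $F$ is real analytic near $a$. ∎

## 6. THE PROOF OF THEOREM 1.1.

We now deduce the six assertions, beginning with (b).

**Part (b).** Let $\Omega\subset M$ be open. A Čech $1$-cocycle of $\mathcal A^E$ over $\Omega$ defines an affine bundle, obtained by gluing pieces of $E$ by translations. A real analytic section of this bundle splits the cocycle. Theorem 4.2, applied to the manifold $\Omega$, thus gives $H^1(\Omega,\mathcal A^E)=0$.

The higher groups follow by a device familiar from hyperfunction theory. Take an exact sequence $0\to\mathcal A^E\to\mathcal F\to\mathcal Q\to0$ with $\mathcal F$ flabby. The map $\mathcal F(\Omega)\to\mathcal Q(\Omega)$ is onto for every open $\Omega$, so $\mathcal Q$ is flabby too. Hence $H^q(M,\mathcal A^E)\cong H^{q-1}(M,\mathcal Q)=0$ for $q\ge2$.

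**Part (a).** Let $Y$ be the ambient space. In a chart that straightens $M$ to $Y_0\subset Y_0\oplus Y_1$, the bounded projections of $Y$ onto $T_aM$ are parametrized affinely by $\operatorname{Hom}(Y_1,Y_0)$. So they form a real analytic affine bundle over each component of $M$, and Theorem 4.2 gives a real analytic family $P_a$ of such projections.

Let $N=\{(a,v)\in M\times Y:P_av=0\}$. The map $\Sigma:N\to Y$, $\Sigma(a,v)=a+v$, is locally bi-real analytic at each $(a,0)$. Choose $r_a>0$ so that $\Sigma$ maps
$$N(a)=\{(b,v)\in N:\|b-a\|<2r_a,\ \|v\|<r_a\}$$
bi-real analytically onto an open subset of $\Omega$. Let $N^0$ be the union over $a$ of the smaller sets where $\|b-a\|<r_a/2$ and $\|v\|<r_a/2$.

Suppose two points of $N^0$, belonging to $a$ and $a'$ with $r_{a'}\le r_a$, have the same image. Their base points are then less than $r_a$ apart, so both points lie in $N(a)$ and coincide. Thus $\Sigma|N^0$ is injective. Its inverse, followed by the projection to $M$, retracts $\omega=\Sigma(N^0)$ onto $M$.

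**Part (c).** Let $s:E_0\to E$ be a topological isomorphism. Norm the fibers of $E_0$ by means of a continuous partition of unity. On $A=\operatorname{Hom}(E_0,E)$ consider the fiberwise convex function $\Delta(v)=\|s^{-1}v-1\|$. Near each point, $A$ has a real analytic section with $\Delta<1/10$. Regard $A$ as an affine bundle, and use charts in which such sections have coordinate $0$.

Theorem 4.2, with $U=0$ and $n=1,2,\dots$, gives real analytic sections $u_n$ of $A$. By Theorem 4.2(a), every point has a neighborhood on which $\Delta(u_n)<1/5$ for all large $n$. A partition of unity then gives a continuous $h:M\to[1,\infty)$ such that $\Delta(u_n(a))<1/5$ whenever $n>h(a)-1$.

The open sets $S_n=\{|h-n|<1\}$ cover $M$, only consecutive ones meet, and $u_n$ is an isomorphism over $S_n$. Over $S_n\cap S_{n+1}$ the automorphism $g_n=u_n^{-1}u_{n+1}$ of $E_0$ satisfies
$$\|g_n-1\|<\tfrac54\cdot\tfrac25=\tfrac12 .$$
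Glue the pullbacks of $E_0$ to the sets $S_n\times(-2,2)$ by the automorphisms $1+t(g_n-1)$. There are no triple overlaps, so we obtain a real analytic bundle $\tilde E$ over $M\times(-2,2)$. It restricts to $E_0$ at $t=0$. At $t=1$ the $u_n$ identify it with $E$.

Connections on $\tilde E$ in the $t$ direction have the local form $\partial_t+\Theta$, and transform by $\Theta\mapsto g\Theta g^{-1}-(\partial_tg)g^{-1}$. They are therefore the sections of an affine bundle. Since $X\times\mathbb R$ is UMD, Theorem 4.2 provides a real analytic one. Parallel transport from $t=0$ to $t=1$ solves a linear differential equation with real analytic coefficients and parameters. It is the required real analytic isomorphism.

**Parts (d) and (e).** By (c), only the topological statements need proof. For (d) they follow from Kuiper's theorem [K] that $\mathrm{GL}(\ell_2)$ is contractible, and from homotopy invariance of bundles.

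For (e), take a countable locally finite partition of unity $(\lambda_\nu)$ subordinate to trivializations $t_\nu$ of $E$. The map $v\mapsto(\sqrt{\lambda_\nu}\,t_\nu v)$ from $E$ to $T=M\times\ell_p(Z)$ has the left inverse $(z_\nu)\mapsto\sum\sqrt{\lambda_\nu}\,t_\nu^{-1}z_\nu$. So $T\cong E\oplus E_1$ for some topological bundle $E_1$. Pełczyński's decomposition argument then gives
$$T\cong\ell_p(T)\cong\ell_p(E)\oplus\ell_p(E_1)\cong E\oplus T.$$

**Part (f).** Fix an atlas and balls $B_a$ as in Theorem 4.2 for the product bundle $M\times X$. Let $\mathcal B$ be the set of real analytic maps $M\to X$ that extend boundedly and holomorphically to every $B_a$.

First, $\mathcal B$ separates points. Given $a\ne b$ and $0\ne x\in X$, choose affine maps $U_l$, all but finitely many zero, with $U_l[a]=0$ for $l\in L(a)$ and $U_l[b]=x$ for $l\in L(b)$. As $n\to\infty$, Theorem 4.2 gives members of $\mathcal B$ whose values at $a$ and $b$ tend to $0$ and $x$.

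Second, for each $a$ some member of $\mathcal B$ has invertible differential at $a$. Let $i=i(a)$ and $k=2^n$. For $l\in J(a)$ let $U_l$ be the Taylor polynomial of $\tau_{il}$ at $\varphi_l(a)$ of degree $d=\lfloor\eta k\rfloor$. Let the other $U_l$ be zero. By Proposition 2.2(a), if $\eta>0$ is fixed small enough, then all $|U_l|\le e^k$ for large $n$. For large $n$, the maps $u_n\in\mathcal B$ from Theorem 4.2 satisfy
$$\|u_n-\varphi_i\|\le2^{1-d}+D_ie^{-k}$$
on a fixed neighborhood of $a$. By Theorem 4.2(b) and Proposition 2.2(b), $u_n\circ\varphi_i^{-1}$ tends to the identity uniformly on a complex ball about $\varphi_i(a)$. So $du_n(a)$ is invertible for large $n$.

Both $M$ and the complement of the diagonal in $M\times M$ are Lindelöf. Hence there is a sequence $H_\nu\in\mathcal B$ that separates points and contains, for each point, a map with invertible differential there. Choose points $a_1,a_2,\dots$ so that the real parts of the balls $B_{a_\mu}$, viewed in $M$, cover $M$. Choose $\eta_\nu>0$ with $\eta_\nu\|H_\nu\|\le2^{-\nu}$ on $B_{a_1},\dots,B_{a_\nu}$. Then $H=(\eta_\nu H_\nu)$ is an injective real analytic map into an admissible space.

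Each point has a neighborhood $S^*$ that some $H_\nu$ maps bi-real analytically onto a ball $B(y,2r)$, sending the point to $y$. Let $S\subset S^*$ correspond to $B(y,r)$. Take $F$ from Proposition 5.1 for the covering by these sets $S$, and put $\Phi=(H,F)$. Its target $Y$ is admissible.

Suppose $\Phi(b_m)$ converges. Then $F(b_m)$ is bounded, so a subsequence of $(b_m)$ lies in a single $S$. Along it $H_\nu(b_m)$ converges to a point of $B(y,2r)$, so the subsequence converges in $S^*$. Therefore $\Phi$ is a homeomorphism onto a closed subset of $Y$. Finally, the relatively open piece $\Phi(S^*)$ is the graph of a real analytic map over a ball in the $\nu$th summand $X$. So $\Phi(M)$ is a closed split real analytic submanifold, and $\Phi$ is bi-real analytic onto it. ∎

## 7. APPLICATIONS AND REMARKS.

We close with some consequences of Theorem 1.1 and an example that limits it.

**Theorem 7.1.** (a) *Over every separable complex manifold modelled on a UMD space, the real analytic Dolbeault groups of a holomorphic Banach vector bundle are canonically isomorphic to the corresponding sheaf cohomology groups.*

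(b) *Every separable real analytic manifold $M$ modelled on $\ell_2$ is real analytically parallelizable and has a complete real analytic Riemannian metric.*

(c) *Every such $M$ is bi-real analytic to an open subset of $\ell_2$. Any two such manifolds that are homotopy equivalent are bi-real analytic.*

Part (c), and nothing else in this paper, relies on the preprint [W]. We use its Corollary 1.4: a $C^1$ map from an open subset of $\ell_2$ to a Banach space can be approximated by real analytic maps in the fine $C^1$ topology. The real analytic equivalence of diffeomorphic open subsets of $\ell_2$ is already in [W].

*Proof.* By [PS, Theorem 5.1(a)], the isomorphism in (a) holds over any complex Banach manifold on which all the sheaves $\mathcal A^E$ are acyclic. So (a) follows from Theorem 1.1(b). For (b), apply Theorem 1.1(d) to $TM$, and take the metric induced by a closed embedding in $\ell_2$.

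The smooth versions of both statements in (c) are known [BK, EE]. It therefore suffices to replace a smooth diffeomorphism $f:M\to N$ of connected manifolds of this kind by a real analytic one. Embed $M$ and $N$ as closed submanifolds of $\ell_2$, with real analytic neighborhood retractions $r_M$ and $r_N$. Approximate $f\circ r_M$ by a real analytic $g$ so finely that the maps
$$h_t(y)=r_N\bigl((1-t)y+t\,g(f^{-1}(y))\bigr),\qquad y\in N,\quad0\le t\le1,$$
are defined and satisfy $\|dh_t(y)v-v\|\le\|v\|/2$ for $v\in T_yN$.

The operators $dh_t(y):T_yN\to T_{h_t(y)}N$ are bounded below, and $dh_0(y)$ is the identity. By continuity in $t$ they are all invertible. As $N$ is complete and $\|dh_1^{-1}\|\le2$, the map $h_1$ lifts paths and is a covering. It is homotopic to the identity, so it has one sheet. Hence $r_N\circ g|M=h_1\circ f$ is a real analytic diffeomorphism. ∎

**Proposition 7.2.** *There is a connected metrizable real analytic manifold $M$, modelled on $c_0(\omega_1)$, on which all real analytic functions are constant and $H^1(M,\mathcal A)\ne0$.*

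*Proof.* Let $D$ be the set of finitely supported rational vectors in $X=c_0(\omega_1)$. For $\gamma<\omega_1$ choose $d_\gamma\in D$, supported below $\gamma$, so that each $d\in D$ occurs uncountably often. In a nontrivial integer combination of the vectors $e_\gamma+d_\gamma$, the last nonzero coordinate is an integer. So these vectors freely generate a discrete subgroup $\Lambda$. Put $M=X/\Lambda$.

Let $f:X\to\mathbb R$ be real analytic, and suppose that for some constant $c$ we have $f(x+e_\gamma+d_\gamma)=f(x)+c$ for all $x$ and $\gamma$. Each continuous polynomial on $X$ depends on only countably many coordinates [J]. By Taylor expansion at $0$ and the identity theorem, so does $f$. Given $d\in D$, choose $\gamma$ outside these coordinates with $d_\gamma=d$. Then $f(x+d)=f(x)+c$.

Taking $d=0$ shows that $c=0$, and then $f$ is constant because $D$ is dense. This proves the first claim. It also shows that the affine bundle $(X\times\mathbb R)/\Lambda$, where each generator acts on $\mathbb R$ by adding $1$, has no real analytic section. Its class in $H^1(M,\mathcal A)$ is therefore nonzero. ∎

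The UMD property entered the proof of Theorem 1.1 only through Proposition 3.1. We do not know whether the theorem holds for all separable model spaces, in particular for abstract manifolds modelled on $c_0$, $\ell_1$ or $C[0,1]$.
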